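# Short star products for coideal subalgebras and a characterization of quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Yakimov proved that the star product attached to a quantum symmetric pair is short. We extend this to all right coideal subalgebras of Drinfeld doubles of diagonal type, over any field, for any degree function which vanishes on the group-like elements of the subalgebra. The result also holds for comodule algebras. It has a multigraded form which is optimal for quantum symmetric pairs. For quantized Kac–Moody algebras we then show that, among coideal subalgebras whose degree zero part is a Hopf algebra of Levi type, the star product is nondegenerate exactly for quantum symmetric pairs. Two examples show that neither hypothesis can be omitted.

## 1. Introduction

### 1.1. Short star products

Let $B$ be a filtered algebra with associated graded algebra $A=\bigoplus_{n\in\mathbb N}A_n$. A splitting of the filtration identifies $B$ with $A$, and the multiplication of $B$ becomes a *star product* $*$ on $A$. Following Beem, Peelaers and Rastelli [BPR17] and Etingof and Stryker [ES20], one calls $*$ *short* if

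$$A_m*A_n\subseteq A_{|m-n|}\oplus\dots\oplus A_{m+n}\qquad\text{for all }m,n.\tag{1.1}$$

A short star product is *nondegenerate* if the degree zero part of $a*b$ defines a pairing with zero left and right radical. Both notions arose in the quantization of commutative algebras. Klyuev [Kly23] studied them for noncommutative algebras with semisimple $A_0$.

### 1.2. Quantum symmetric pairs

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with index set $I$. A generalized Satake diagram $(X,\tau)$ and admissible parameters $\mathbf c$ determine a right coideal subalgebra $\mathcal B_{\mathbf c}\subset U_q(\mathfrak g)$, called a QSP-subalgebra [Let99], [Kol14], [RV20]. The Letzter map identifies $\mathcal B_{\mathbf c}$ with a star product on the quantum horospherical subalgebra $\mathcal A^-_{X,\tau}$, see [KY21].

The central theorem of Kolb and Yakimov [KY26, Theorem B] says that this star product is short. From it they derive the bar involution and the quasi $K$-matrix. Their proof uses the bijectivity of the Letzter map and an explicit formula for $F_i*a$, and it is given for generic $q$. For $X=\emptyset$ they had earlier found star products, with a closed formula, for doubles of pre-Nichols algebras [KY20]. We are not aware of a general shortness theorem beyond these families.

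### 1.3. Goal

We address three questions. Which coideal subalgebras give short star products? Which components of $A_m*A_n$ actually occur for a quantum symmetric pair? Which property of the star product singles out quantum symmetric pairs?

### 1.4. Results

Let $U$ be a double of diagonal type over an arbitrary field, with generators $e_i,f_i$ and group of group-likes $\Gamma$, see Section 2.1. This includes quantum supergroups and De Concini–Kac quantum groups at roots of unity. A degree function $\ell:\Gamma\to\mathbb Z^r$ gives $e_i$ and $f_i$ a degree $\ell_i\in\mathbb N^r$. It thereby defines an $\mathbb N^r$-filtration $\mathcal F$ of $U$ with $\Gamma\subset\mathcal F_0U$. We order $\mathbb Z^r$ coordinatewise.

**Theorem A.** [Theorem 3.1, Corollary 3.2] *Let $B\subset U$ be any right coideal subalgebra with $\ell(B\cap\Gamma)=0$. There is a canonical decomposition $B=\bigoplus_{n\in\mathbb N^r}B_n$ such that $B\cap\mathcal F_nU=\bigoplus_{m\le n}B_m$ and*

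$$B_mB_n\subseteq\bigoplus_{0\le t\le m,\;t\le n}B_{m+n-2t}.\tag{1.2}$$

*In particular, the resulting star product on $\operatorname{gr}B$ is short. The same holds for $U$-comodule algebras whose simple subcomodules have weight zero.*

No generators of $B$ need to be known, and the Letzter map need not be injective on $B$. The theorem of Kolb and Yakimov is the case $B=\mathcal B_{\mathbf c}$, $r=1$, see Corollary 3.3. For doubles of Nichols algebras and arbitrary $X$ we also reduce the bijectivity of the Letzter map, taken in the Heisenberg double, to a condition in degree one (Theorem 3.7).

The next two results concern $U_q(\mathfrak g)$ for generic $q$. Let $X\subset I$ be of finite type and let $\tau$ be an involutive diagram automorphism with $\tau|_X=-w_X$. Grade $\mathcal A=\mathcal A^-_{X,\tau}$ by $\mathbb N^r$, with one coordinate for each $\tau$-orbit in $I\setminus X$.

**Theorem B.** [Theorem 4.4] *For every such $(X,\tau)$ and all nonzero parameters $\mathbf c$, the algebra $\mathcal A$ has a nondegenerate star product satisfying (1.2). Every component permitted by (1.2) occurs. The product equals that of [KY26] whenever the latter is defined.*

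For $X=\emptyset$, existence for all $\mathbf c$ is contained in [KY20, Theorems B and E]. A related scalar valued form on modified QSP-subalgebras of finite type was shown to be nondegenerate in [BW18].

Now let $X\subset I$ be arbitrary, with Levi subalgebra $\mathcal L_X\subset U_q(\mathfrak g)$, and let $\ell_X$ count the simple roots outside $X$. Let $\mathcal H$ be a Hopf subalgebra generated by $U_q(\mathfrak g_X)$ and group-likes on which $\ell_X$ vanishes.

**Theorem C.** [Theorem 5.2, Corollary 5.3] *Let $B\subset U_q(\mathfrak g)$ be a right coideal subalgebra with $B\cap\mathcal L_X=\mathcal H$. Its star product is nondegenerate if and only if $B$ is generated by $\mathcal H$ and a standard or nonstandard QSP-subalgebra, attached to a generalized Satake diagram on a subdiagram of $I$ which is compatible with $\mathcal H$ (Definition 4.2).*

Thus the involution $\tau$, the finite type condition, the generators and the conditions on $\mathbf c$ all follow from nondegeneracy. It is natural to ask whether Theorems A and C hold with no hypothesis on $B$. They do not.

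**Theorem D.** [Propositions 6.1, 6.2] *There is a right coideal subalgebra of $U_q(\mathfrak{sl}_8)$, whose Cartan part is a Hopf algebra, for which no splitting of the word length filtration is short. In $U_q(\mathfrak{sl}_3)$, Theorem C fails without the hypothesis on $B\cap\mathcal L_X$.*

Our main tool is a family of projections introduced by Letzter [Let02]. The horospherical Heisenberg double, and the idea of obtaining homogeneity from the coaction, are taken from [KY20], [KY26]. What drives Theorem A is a bound on how multiplication moves left and right weights simultaneously (Lemma 2.1).

### 1.5. Organization

Section 2 introduces a bigrading of $U$ and the weights of comodules. Section 3 proves Theorem A and studies the Letzter map. Sections 4 and 5 contain the proofs of Theorems B and C. The two examples are constructed in Section 6.

## 2. The Harish-Chandra bigrading

We decompose $U$ according to left and right weights. This induces a grading on every comodule.

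### 2.1. Doubles of diagonal type

Let $\mathbb K$ be a field and $I$ a finite set, and put $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i\supset Q^+=\bigoplus_{i\in I}\mathbb N\alpha_i$. A *double of diagonal type* is a Hopf algebra $U$, generated by an abelian group $\Gamma$ of group-likes and by nonzero elements $e_i,f_i$ for $i\in I$, with the following properties.

1. The $e_i$ and $f_i$ are eigenvectors for conjugation by $\Gamma$.
2. There are $g_i,g_i'\in\Gamma$ and $q_{ij}\in\mathbb K^\times$ such that
$$\Delta(e_i)=e_i\otimes g_i+1\otimes e_i,\qquad\Delta(f_i)=f_i\otimes g_i'+1\otimes f_i,\tag{2.1}$$
$$e_if_j-q_{ij}f_je_i=\delta_{ij}(1-g_ig_i').\tag{2.2}$$
3. The subalgebras $N^+=\langle e_i\rangle$ and $N^-=\langle f_i\rangle$ are $Q^+$-graded, with $e_i$ and $f_i$ of degree $\alpha_i$. Multiplication $N^-\otimes\mathbb K\Gamma\otimes N^+\to U$ is bijective.

Such a Hopf algebra is pointed, and its group-likes are the elements of $\Gamma$. The doubles of pre-Nichols algebras in [KY20] are examples. So is $U_q(\mathfrak g)$, with

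$$f_i=F_i,\qquad e_i=q_i^{-2}(q_i-q_i^{-1})E_iK_i^{-1},\qquad g_i=g_i'=K_i^{-1},\qquad q_{ij}=q^{(\alpha_i,\alpha_j)}.$$

A *degree function* is a homomorphism $\ell:\Gamma\to\mathbb Z^r$ with $\ell_i:=\ell(g_i)=\ell(g_i')\in\mathbb N^r$ for all $i$. We also write $\ell$ for the homomorphism $Q\to\mathbb Z^r$, $\alpha_i\mapsto\ell_i$. For $U_q(\mathfrak g)$ the $\ell_i$ can be chosen freely, and $\ell(K_{-\mu})=\ell(\mu)$.

### 2.2. The bigrading

Fix $\ell$ and put $N^\pm[k]=\bigoplus_{\ell(\beta)=k}N^\pm_\beta$ and $\Gamma_m=\ell^{-1}(m)$. For $m\le n$ in $\mathbb Z^r$ define

$$U(m,n)=\sum_{k+l=n-m}N^-[k]\,\Gamma_m\,N^+[l],\qquad\mathcal F_dU=\bigoplus_{n-m\le d}U(m,n).$$

**Lemma 2.1.** *We have $U=\bigoplus_{m\le n}U(m,n)$, and the following hold.*

**(H1)** *$\Delta U(m,n)\subseteq\sum_{m\le p\le n}U(m,p)\otimes U(p,n)$, and $\varepsilon(U(m,n))=0$ for $m\ne n$.*

**(H2)** *$U(m,n)\,U(m',n')\subseteq\sum U(m+m'+2s,\;n+n'-2t)$, where the sum is over all $s,t\in\mathbb N^r$ with $s+t\le n-m$ and $s+t\le n'-m'$.*

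*Proof.* The direct sum is the triangular decomposition. By (2.1),
$$\Delta N^\pm[k]\subseteq\sum_{0\le k'\le k}N^\pm[k']\otimes N^\pm[k-k']\,\Gamma_{k'}.$$
As $\Gamma$ normalizes each $N^\pm[k]$, this gives (H1).

For (H2), multiply two monomials and use (2.2) to move the letters $e_i$ of the first past the letters $f_j$ of the second. In each resulting term some pairs $(e_i,f_i)$ have been replaced by $g_ig_i'$ and some by $1$. Let $s$ and $t$ be the sums of the $\ell_i$ over the pairs of the first and second kind. Each pair uses one letter of each monomial, so $s+t\le n-m$ and $s+t\le n'-m'$. The group-like factor of the term lies in $\Gamma_{m+m'+2s}$. The remaining letters have total degree $(n-m)+(n'-m')-2s-2t$. This proves (H2). ∎

*Remark 2.2.* Lemma 2.3 and Theorem 3.1 use only (H1) and (H2), which are not tied to diagonal type. Suppose that a bialgebra satisfies (H1), and (H2) with $s=t=0$. Let $\sigma$ be a 2-cocycle such that $\sigma^{\pm1}$ vanish on $U(m,n)\otimes U(m',n')$ unless $n-m=n'-m'$. Then the twisted product $\sigma(u_{(1)},v_{(1)})\,u_{(2)}v_{(2)}\,\sigma^{-1}(u_{(3)},v_{(3)})$ satisfies (H2).

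### 2.3. Weights of comodules

Let $\varepsilon_n\in U^*$ equal $\varepsilon$ on $U(n,n)$ and vanish on all other summands. For a right $U$-comodule $(M,\delta)$ set
$$\operatorname{pr}_n=(\operatorname{id}\otimes\varepsilon_n)\circ\delta,\qquad M_n=\operatorname{pr}_n(M).$$
We call $M_n$ the space of *weight* $n$. For $M=U_q(\mathfrak g)$ and $\ell=\operatorname{id}_Q$, the maps $\operatorname{pr}_n$ are Letzter's projections.

**Lemma 2.3.** *We have $M=\bigoplus_nM_n$, with projections $\operatorname{pr}_n$. Subcomodules are graded, comodule maps preserve weights, and*
$$\delta(M_n)\subseteq\bigoplus_{m\le n}M_m\otimes U(m,n).\tag{2.3}$$

*Proof.* For $u\in U(m,n)$, (H1) gives $u_{(1)}\varepsilon_p(u_{(2)})=\delta_{pn}u$ and $\varepsilon_p(u_{(1)})u_{(2)}=\delta_{pm}u$. Hence the $\varepsilon_p$ are orthogonal idempotents of $U^*$ with locally finite sum $\varepsilon$. This proves everything except (2.3). That inclusion follows from
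$$\delta(\operatorname{pr}_nv)=v_{(0)}\otimes v_{(1)}\varepsilon_n(v_{(2)}),\qquad(\operatorname{pr}_m\otimes\operatorname{id})\delta(v)=v_{(0)}\otimes\varepsilon_m(v_{(1)})v_{(2)}.\qquad∎$$

## 3. Short star products

We first prove Theorem A. We then compare our splitting with the Letzter map and give a criterion for the bijectivity of that map.

### 3.1. Shortness for comodule algebras

Let $(D,\delta)$ be a right $U$-comodule algebra. By (H2), the spaces $\mathcal F_nD=\delta^{-1}(D\otimes\mathcal F_nU)$ for $n\in\mathbb N^r$ form an algebra filtration. We call $D$ *balanced* if every simple subcomodule lies in $D_0$.

**Theorem 3.1.** *The comodule algebra $D$ is balanced if and only if*
$$D=\bigoplus_{n\in\mathbb N^r}D_n\qquad\text{and}\qquad\mathcal F_nD=\bigoplus_{0\le m\le n}D_m\quad\text{for all }n\in\mathbb N^r.\tag{3.1}$$
*In this case*
$$D_mD_n\subseteq\bigoplus_{0\le t\le m,\;t\le n}D_{m+n-2t}\qquad\text{for all }m,n\in\mathbb N^r.\tag{3.2}$$

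*Proof.* Let $S$ be a simple subcomodule and $n$ a minimal weight of $S$. By (2.3), $\delta(S_n)\subseteq S_n\otimes U(n,n)$. Hence $S=S_n\subseteq\mathcal F_0D$. Therefore (3.1) implies that $D$ is balanced.

Now let $D$ be balanced and let $0\ne a\in D_n$. The subcomodule generated by $a$ consists of the elements $(\operatorname{id}\otimes\xi)\delta(a)$ with $\xi\in U^*$. It is finite dimensional, so it contains a simple subcomodule and hence a nonzero element of $D_0$. Thus $(\operatorname{pr}_0\otimes\operatorname{id})\delta(a)\neq0$. By (2.3) we get $n\ge0$, and $\delta(a)$ has a nonzero component in $D_0\otimes U(0,n)$.

Since all weights are nonnegative, (2.3) gives $D_n\subseteq\mathcal F_nD$. If an element of $\mathcal F_pD$ has a nonzero part of weight $n$, then its coaction has a nonzero component in $D\otimes U(0,n)$. This forces $n\le p$ and proves (3.1).

Finally, let $a\in D_m$ and $b\in D_n$. Then
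$$\operatorname{pr}_p(ab)=a_{(0)}b_{(0)}\,\varepsilon_p(a_{(1)}b_{(1)}).$$
In each summand we may take $a_{(1)}\in U(m',m)$ and $b_{(1)}\in U(n',n)$ with $m',n'\ge0$. By (H2) the summand vanishes unless $p=m+n-2t$, where $0\le t\le m-m'\le m$ and $t\le n-n'\le n$. ∎

By (3.1), $D_n$ maps isomorphically onto $\operatorname{gr}_nD=\mathcal F_nD/\sum_{m<n}\mathcal F_mD$. We call the resulting product on $\operatorname{gr}D$ *the star product of $D$*. Adding up coordinates turns (3.2) into (1.1). The pairing which defines nondegeneracy is $(a,b)\mapsto\operatorname{pr}_0(ab)$. By (3.2), the maps $\operatorname{pr}_n$ are $D_0$-bimodule maps, and distinct weight spaces are orthogonal.

**Corollary 3.2.** *A right coideal subalgebra $B\subset U$ is balanced if and only if $\ell(B\cap\Gamma)=0$. Moreover, $\mathcal F_nB=B\cap\mathcal F_nU$.*

*Proof.* As $U$ is pointed, the simple right coideals in $B$ are the lines $\mathbb Kg$ with $g\in B\cap\Gamma$. The element $g$ has weight $\ell(g)$. The inclusion $B\cap\mathcal F_nU\subseteq\mathcal F_nB$ follows from (H1). The reverse inclusion follows by applying $\varepsilon\otimes\operatorname{id}$. ∎

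This proves Theorem A. If $B\subset U_q(\mathfrak g)$ contains no group-like other than $1$, one may take $\ell=\operatorname{id}_Q$. At the other extreme, if $B\supset\Gamma$, only $\ell=0$ is allowed and the statement is empty.

### 3.2. The horospherical Heisenberg double

For the rest of Section 3 let $r=1$ and $\ell_i\in\{0,1\}$, and put $X=\{i\mid\ell_i=0\}$. By Lemma 2.1, $U^{\rm poly}=\bigoplus_{m\ge0}U(m,n)$ is a right coideal subalgebra. The summands with $m>0$ form an ideal of $U^{\rm poly}$ which is also a right coideal. The quotient $\mathcal W$ is therefore a comodule algebra, with quotient map $\pi:U^{\rm poly}\to\mathcal W$. It is the horospherical Heisenberg double of [KY26], with a possibly larger torus. We identify
$$\mathcal W=N^-\otimes\mathbb K\Gamma_0\otimes N^+=\bigoplus_{k,l}\mathcal W^{k,l},\qquad\mathcal W^{k,l}=N^-[k]\,\Gamma_0\,N^+[l].$$
Then $\mathcal W_n=\bigoplus_{k+l=n}\mathcal W^{k,l}$ is a copy of $U(0,n)$. For $u\in\mathcal W_n$, the map $\varepsilon\otimes\operatorname{id}$ sends the component of $\delta(u)$ in $\mathcal W_0\otimes U(0,n)$ to $u$. Hence every nonzero subcomodule meets $\mathcal W_0$, and $\mathcal W$ is balanced.

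In the proof of (H2) the terms with $s\ne0$ now vanish, so
$$\mathcal W^{k,l}\,\mathcal W^{k',l'}\subseteq\sum_{0\le t\le\min(l,k')}\mathcal W^{k+k'-t,\;l+l'-t}.\tag{3.3}$$
Let $\psi^-$ and $\psi^+$ be the projections onto $\bigoplus_k\mathcal W^{k,0}$ and $\bigoplus_l\mathcal W^{0,l}$. By (3.3) they are $\mathcal W_0$-bimodule maps, $\ker\psi^-$ is a left ideal, and $\ker\psi^+$ is a right ideal. For $u\in\mathcal W_m$ and $v\in\mathcal W_n$ we obtain
$$\operatorname{pr}_0(uv)=\operatorname{pr}_0\big(\psi^+(u)\,\psi^-(v)\big),\tag{3.4}$$
$$\psi^\pm\big(\operatorname{pr}_{m+n}(uv)\big)=\psi^\pm(u)\,\psi^\pm(v).\tag{3.5}$$

**Corollary 3.3.** *Let $B\subset U^{\rm poly}$ be a right coideal subalgebra on which $\psi=\psi^-\circ\pi$ is injective. Then $B$ is balanced, and $\psi$ identifies $\operatorname{gr}B$ with the graded algebra $\psi(B)$. The product transported from $B$ by $\psi$ is the star product of $B$, and hence is short.*

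*Proof.* The map $\pi$ kills every group-like $g\in U^{\rm poly}$ with $\ell(g)\ne0$, so Corollary 3.2 applies. We have $\psi(B_n)\subseteq\mathcal W^{n,0}$, and the rest follows from (3.5). ∎

For $U_q(\mathfrak g)$, the map $\psi$ is the identity on $\mathcal A^-_{X,\tau}$ and kills the left ideal used to define the Letzter map in [KY26, Section 2.5]. Hence $\psi|_{\mathcal B_{\mathbf c}}$ is the Letzter map. This is a bijection onto $\mathcal A^-_{X,\tau}$ by [KY21, Lemmas 2.10, 2.11], so Corollary 3.3 contains [KY26, Theorem B].

**Lemma 3.4.** *Let $H\subseteq U(0,0)$ be a right coideal subalgebra, and let $D$ be a comodule algebra with $\mathcal F_0D=H$. Then $D$ is balanced, and there is an embedding of comodule algebras $\iota:D\to\mathcal W$ which is the identity on $H$. If $D\subset U$, then $\iota=\pi|_D$.*

*Proof.* Simple subcomodules lie in $\mathcal F_0D=H$, by the proof of Theorem 3.1. So $D$ is balanced and $D_0=H$. By (2.3), $(\operatorname{id}\otimes\pi)\delta$ is an algebra map $D\to H\otimes\mathcal W$. Put $\iota=(\varepsilon\otimes\pi)\delta$. This is a map of comodule algebras with $\iota|_H=\operatorname{id}$. Its kernel contains no simple subcomodule and is therefore zero. ∎

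### 3.3. The Letzter map for Nichols algebras

Define $\partial_i:N^\pm_\beta\to N^\pm_{\beta-\alpha_i}$ as follows. For $y\in N^-_\beta$, the component of $\Delta(y)$ in $N^-_{\beta-\alpha_i}\otimes U$ is $\partial_i(y)\otimes f_ig$ with $g\in\Gamma$. For $x\in N^+_\beta$, the corresponding component is $\partial_i(x)\otimes ge_i$ with $g\in\Gamma$.

From now on we assume that $N^\pm$ are Nichols algebras, that is, only the scalars are killed by all $\partial_i$. For $U_q(\mathfrak g)$ this is [Lus94, Lemma 1.2.15]. On $\mathcal W$ consider the operators
$$\partial_i^-=\partial_i\otimes\operatorname{id}\otimes\operatorname{id},\qquad\partial_i^+=\operatorname{id}\otimes\operatorname{id}\otimes\partial_i.$$
Each $\partial_i^-$ commutes with each $\partial_j^+$. We write $d^\pm$ for words in the $\partial_i^\pm$.

**Lemma 3.5.** *(1) Every subcomodule of $\mathcal W$ is stable under all $\partial_i^\pm$.*

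*(2) If $u\in\mathcal W$ has a nonzero component in $N^-_\beta\,g\,N^+_\gamma$, there are words $d^-,d^+$ of degrees $\beta,\gamma$ such that $g$ has nonzero coefficient in $d^-d^+u$.*

*(3) If $0\ne u\in\mathcal W^{k,l}$, $0\le k'\le k$ and $0\le l'\le l$, there are words with $0\ne d^-d^+u\in\mathcal W^{k',l'}$.*

*Proof.* Let $\xi\in U^*$ equal $1$ on every $f_ig$ and vanish on the other summands $N^-_\beta gN^+_\gamma$. Then $\partial_i^-=(\operatorname{id}\otimes\xi)\delta$. The same argument with $ge_i$ applies to $\partial_i^+$, and (1) follows. By the Nichols property the words of degree $\beta$ span the dual of $N^\pm_\beta$, which gives (2). For (3), apply only the first few letters of the words in (2). ∎

**Lemma 3.6.** *Let $M\subseteq\mathcal W$ be a subcomodule. If $\psi^-$ is injective on $M_1$, then it is injective on $M$. The same holds for $\psi^+$.*

*Proof.* Suppose that $0\ne u\in M_n$ and $\psi^-(u)=0$. Let $k$ be maximal such that $u$ has a nonzero component $u'\in\mathcal W^{k,n-k}$. Then $k<n$. Choose words with $0\ne d^-d^+u'\in\mathcal W^{0,1}$. The word $d^-$ has $k$ letters outside $X$, so it kills the other components of $u$. Hence $d^-d^+u$ is a nonzero element of $M_1\cap\ker\psi^-$. The case of $\psi^+$ is symmetric. ∎

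**Theorem 3.7.** *Let $H\subseteq\mathcal W_0$ be a comodule subalgebra, and let $P\subseteq\mathcal W_1$ be an $H$-subbimodule such that $H\oplus P$ is a subcomodule. Let $D$ be the algebra generated by $H$ and $P$. Then $D_0=H$ and $D_1=P$.*

*If $\psi^-$ is injective on $P$, then it maps $D$ bijectively onto the algebra generated by $H$ and $\psi^-(P)$, and induces a short star product on that algebra. The same holds for $\psi^+$.*

*Proof.* Put $G_n=H+P+\dots+P^n$. By (2.3), $\delta(P)\subseteq P\otimes U(1,1)+H\otimes U$. Hence
$$\delta(P^n)\subseteq P^n\otimes U(n,n)+G_{n-1}\otimes U.$$
It follows that $\operatorname{pr}_m(P^n)\subseteq G_{n-1}$ for $m\ne n$, so $G_n=G_{n-1}+\operatorname{pr}_n(P^n)$. By induction, $D_0=H$ and $D_n=\operatorname{pr}_n(P^n)$ for $n\ge1$. Now (3.5) gives $\psi^\pm(D_n)=\psi^\pm(P)^n$. Injectivity follows from Lemma 3.6 and shortness from Theorem 3.1. ∎

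## 4. The star product for quantum symmetric pairs

We apply Theorem 3.7 to both $\psi^-$ and $\psi^+$. Together with (3.4) this gives nondegeneracy.

### 4.1. Background on parabolic subalgebras

From now on $\mathbb K=k(q)$ with $\operatorname{char}k=0$, and $U=U_q(\mathfrak g)$ is generated by $E_i,F_i,K_i^{\pm1}$ for $i\in I$. The conventions, including those for Lusztig's automorphisms $T_w$, are the ones in [KY26, Section 2.1].

Fix $X\subseteq I$. Let $\ell_X(\alpha_i)$ be $0$ for $i\in X$ and $1$ otherwise, and form $\mathcal W$ with respect to $\ell_X$. Let $U_X=U_q(\mathfrak g_X)$ and $N_X^\pm=N^\pm[0]$, and note that $\mathcal L_X=\mathcal F_0U$. Fix a subgroup $L$ with $\sum_{k\in X}\mathbb Z\alpha_k\subseteq L\subseteq\ker\ell_X$. Write $\mathbb K[L]$ for the span of the $K_\mu$ with $\mu\in L$, and set
$$\mathcal H=U_X\,\mathbb K[L].$$

Let $\operatorname{ad}(h)(u)=h_{(1)}uS(h_{(2)})$. For $i\notin X$ put $V_i^-=\operatorname{ad}(U_X)(F_iK_i)$ and $V_i^+=\operatorname{ad}(U_X)(E_i)$. We use three standard facts. For the first see [Lus94, Corollary 6.2.3] and [Kol14, Lemma 3.5]. For the other two see [KY26, Section 2.2].

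**(F1)** The $U_X$-modules $V_i^-$ and $V_i^+$ are integrable and simple, with highest weight vector $F_iK_i$ and lowest weight vector $E_i$, respectively. They are finite dimensional exactly if all components of $X$ adjacent to $i$ are of finite type. In that case $V_i^+$ has highest weight vector $T_w(E_i)$, where $w$ is the longest element for these components.

**(F2)** Multiplication $\big(\bigoplus_iV_i^\pm\big)\otimes\mathcal L_X\to U$ is injective, and $\Delta(v)\in v\otimes1+U_XK_i\otimes V_i^\pm$ for $v\in V_i^\pm$.

**(F3)** There are $Q^+$-graded right coideal subalgebras $\mathcal R^\pm\subseteq N^\pm$ such that multiplication gives bijections $\mathcal R^-\otimes N_X^-\to N^-$ and $N_X^+\otimes\mathcal R^+\to N^+$.

For $h\in\mathcal H$ and $v\in U$ we have
$$h\,vK_i^{-1}=\operatorname{ad}(h_{(1)})(v)K_i^{-1}\cdot K_ih_{(2)}K_i^{-1},\qquad\operatorname{ad}(h)(v)K_i^{-1}=h_{(1)}\cdot vK_i^{-1}\cdot K_iS(h_{(2)})K_i^{-1}.\tag{4.1}$$
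As $K_i$ normalizes $\mathcal H$, the $\mathcal H$-bimodule generated by $vK_i^{-1}$ is $\operatorname{ad}(\mathcal H)(v)K_i^{-1}\mathcal H$. In particular,
$$M_i^-:=\mathcal Hf_i\mathcal H=V_i^-K_i^{-1}\mathcal H,\qquad M_i^+:=\mathcal He_i\mathcal H=V_i^+K_i^{-1}\mathcal H.$$
For $J\subseteq I\setminus X$ let $\mathcal A_J^\pm\subseteq\mathcal W$ be generated by $\mathcal H$ and the $M_i^\pm$ with $i\in J$.

**Lemma 4.1.** *There are a homogeneous left $\mathcal H$-basis $(x_a)$ of $\mathcal A_J^+$ and a homogeneous right $\mathcal H$-basis $(y_a)$ of $\mathcal A_J^-$ such that $\operatorname{pr}_0(x_ay_{a'})=\delta_{aa'}$.*

*Proof.* Apply (F3) to the subdiagram $J\cup X$. Then $\mathcal A_J^+=\mathcal H\otimes\mathcal R^+$ and $\mathcal A_J^-=\mathcal R^-\otimes\mathcal H$. Moreover, $\mathcal R^\pm\cap\mathcal W_0=\mathbb K$ and $\dim\mathcal R^+_\beta=\dim\mathcal R^-_\beta<\infty$.

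Let $x\in\mathcal R^+_\beta$ and $y\in\mathcal R^-_\gamma$. By (H2), only terms with $x_{(0)},y_{(0)}$ of weight zero contribute to $\operatorname{pr}_0(xy)=x_{(0)}y_{(0)}\varepsilon_0(x_{(1)}y_{(1)})$. Since $\mathcal R^\pm$ are right coideals, $\operatorname{pr}_0(xy)$ is a scalar. It vanishes unless $\beta=\gamma$.

It remains to show that each $0\ne y\in\mathcal R^-_\beta$ pairs nontrivially with $\mathcal R^+$. Let $\kappa(u)$ be the coefficient of $1$ in $u\in\mathcal W$. Relation (2.2) gives $e_iy'\in\partial_i(y')+N^-e_i+N^-K_i^{-2}$ for $y'\in N^-$. Therefore
$$\kappa(e_{i_1}\cdots e_{i_k}\,y')=\partial_{i_1}\cdots\partial_{i_k}(y')\qquad\text{for }y'\in N^-_{\alpha_{i_1}+\dots+\alpha_{i_k}}.\tag{4.2}$$
By the Nichols property, some word $u\in\mathcal A_J^+$ has $\operatorname{pr}_0(uy)\ne0$. Writing $u$ as an element of $\mathcal H\mathcal R^+$ proves the claim. ∎

### 4.2. Satake data

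**Definition 4.2.** Let $J\subseteq I\setminus X$, and let $X_J$ be the union of the components of $X$ adjacent to $J$. A pair $(J,\tau)$ is a *Satake datum compatible with $\mathcal H$* if:

**(S1)** $X_J$ is of finite type. We write $w$ for its longest element.

**(S2)** $\tau$ is an involution of $J\cup X_J$ which preserves the bilinear form, and $\alpha_{\tau(k)}=-w(\alpha_k)$ for $k\in X_J$.

**(S3)** For $i\in J$ the root $\beta_i=w(\alpha_{\tau(i)})$ satisfies $\beta_i-\alpha_i\in L$ and $(\beta_i+\alpha_i,L)=0$.

Given such a datum and any $\mathbf c\in(\mathbb K^\times)^J$, let $D_{\mathbf c}\subseteq\mathcal W$ be generated by $\mathcal H$ and the images of
$$b_i=F_i-c_iT_w(E_{\tau(i)})K_i^{-1}\in U(0,1),\qquad i\in J.$$

**Theorem 4.3.** *The algebra $D_{\mathbf c}$ is a comodule subalgebra with weight zero part $\mathcal H$. Both maps $\psi^\pm:D_{\mathbf c}\to\mathcal A_J^\pm$ are bijective. The star product of $D_{\mathbf c}$ is nondegenerate, and its pairing has dual bases over $\mathcal H$.*

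*Proof.* By (F2) and (S3),
$$\Delta(b_i)\in b_i\otimes K_i^{-1}+\mathcal H\otimes U.\tag{4.3}$$
Hence Theorem 3.7 applies to $P=\sum_{i\in J}\mathcal Hb_i\mathcal H$.

By (S3), the highest weight vectors $F_iK_i\in V_i^-$ and $T_w(E_{\tau(i)})\in V^+_{\tau(i)}$ have the same weight for $\mathbb K[L]$. So $W_i=\operatorname{ad}(\mathcal H)(b_iK_i)$ is the graph of an isomorphism $V_i^-\to V^+_{\tau(i)}$. By (4.1), $P=\sum_iW_iK_i^{-1}\mathcal H$. Now (F2) shows that $\psi^\pm$ maps $P$ bijectively onto $\bigoplus_{i\in J}M_i^\pm$. Theorem 3.7 gives the first two assertions. By (3.4), the preimages of the two bases in Lemma 4.1 are dual bases of $D_{\mathbf c}$. ∎

### 4.3. Optimality of the bound

Let $X$ be of finite type. Let $\tau$ be an involution of $I$ which preserves the form and satisfies $\alpha_{\tau(k)}=-w_X(\alpha_k)$ for $k\in X$. Put $\theta=-w_X\tau$, $L=Q^\theta$ and $J=I\setminus X$.

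Let $1,\dots,r$ be representatives of the $\tau$-orbits in $J$, and let $\ell:Q\to\mathbb Z^r$ count the simple roots in each orbit. Since $\ell\circ\theta=-\ell$, both $\ell$ and $\ell_X$ vanish on $L$. Condition (S3) holds because $\beta_i=-\theta(\alpha_i)$ and $\theta$ is an isometric involution.

The algebra $\mathcal A=\mathcal A_J^-$ is the quantum horospherical subalgebra $\mathcal A^-_{X,\tau}$, and it is $\mathbb N^r$-graded by $\ell$. For $\mathbf c\in(\mathbb K^\times)^J$ let $*$ be the product on $\mathcal A$ transported from $D_{\mathbf c}$ by $\psi^-$.

**Theorem 4.4.** *The star product $*$ is nondegenerate. For $m,n,p\in\mathbb N^r$, the space $\mathcal A_m*\mathcal A_n$ has a nonzero component in $\mathcal A_p$ if and only if $p=m+n-2t$ with $0\le t\le m$ and $t\le n$. For generalized Satake diagrams and admissible $\mathbf c$, the product $*$ is that of [KY26].*

*Proof.* Nondegeneracy is Theorem 4.3. The last assertion holds because $\pi(\mathcal B_{\mathbf c})=D_{\mathbf c}$ and the Letzter map is $\psi^-\circ\pi$.

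For the rest of the proof, weights refer to $\ell$. The simple subcomodules of $D_{\mathbf c}$ are the lines $\mathbb KK_\mu$ with $\mu\in L$, so $D_{\mathbf c}$ is balanced. For $\mu\in L$, the space $N^-_\beta K_\mu N^+_\gamma$ has weight $\ell(\beta+\gamma)$. Hence $\psi^-$ maps the weight $n$ part of $D_{\mathbf c}$ onto $\mathcal A_n$, and (3.2) gives the "only if" part.

For the converse, let $1\le i\le r$. The graph $W_{\tau(i)}$ contains the sum of $E_i$ and a lowest weight vector of $V^-_{\tau(i)}$. Hence $D_{\mathbf c}$ contains an element $u_i=z_i+e_i$ with $0\ne z_i\in N^-_{\beta_i}K_{\beta_i-\alpha_i}$. Write $z^m=z_1^{m_1}\cdots z_r^{m_r}$, and similarly $u^m$, $e^m$, $f^m$.

Up to terms of lower weight, $e_iz_j$ is a power of $q$ times $z_je_i$. Expanding $u^m$ therefore gives
$$\operatorname{pr}_m(u^m)=\sum_{0\le t\le m}\lambda_t\,z^{m-t}e^t,\qquad\lambda_t\in\mathbb N[q^{\pm1}]\setminus\{0\},\quad\lambda_0=1.$$
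This is the element of $D_{\mathbf c}$ which $\psi^-$ maps to $z^m$. For $i\notin X$ we have $e_if_j=q_{ij}f_je_i+\delta_{ij}$ in $\mathcal W$. Hence $\psi^-(e^tf^n)=\lambda_t'f^{n-t}$ with $\lambda'_t\in\mathbb N[q^{\pm1}]\setminus\{0\}$ if $t\le n$, and $\psi^-(e^tf^n)=0$ otherwise. As $\ker\psi^-$ is a left ideal,
$$z^m*f^n=\sum_{0\le t\le m,\;t\le n}\lambda_t\lambda_t'\;z^{m-t}f^{n-t}.$$
Every summand is nonzero because $U$ is a domain. ∎

## 5. A characterization of quantum symmetric pairs

We return to arbitrary $X$ and $L$, and prove the converse of Theorem 4.3.

### 5.1. Bimodules in weight one

Let $\delta_1:\mathcal W_1\to\mathcal W_1\otimes U(1,1)$ be the corresponding component of $\delta$. It is again a coaction. By an *object* we mean an $\mathcal H$-subbimodule of $\mathcal W_1$ which is stable under $\delta_1$. Morphisms are bimodule maps commuting with $\delta_1$. The maps $\psi^\pm$ are examples.

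**Lemma 5.1.** *(1) The objects $M_i^\pm$ are simple.*

*(2) Let $\varphi:M_i^\epsilon\to M_j^\eta$ be an isomorphism, where $\epsilon,\eta\in\{\pm\}$. Then $\alpha_i-\alpha_j\in L$, and $\varphi(vK_i^{-1})=\varphi'(v)K_i^{-1}$ for an $\mathcal H$-module isomorphism $\varphi':V_i^\epsilon\to V_j^\eta$.*

*(3) If moreover $\epsilon=\eta$, then $i=j$.*

*Proof.* By (F2), $M_i^\pm\cong V_i^\pm\otimes K_i^{-1}\mathcal H$ with $\delta_1=\operatorname{id}\otimes\Delta$. Hence
$$\{u\in M_i^\pm\mid\delta_1(u)=u\otimes K_\mu\}=\begin{cases}V_i^\pm K_\mu&\text{if }\mu+\alpha_i\in L,\\0&\text{otherwise.}\end{cases}\tag{5.1}$$
As $U$ is pointed, a nonzero subobject contains some $vK_\mu\ne0$, and hence $vK_i^{-1}$. By (4.1) and (F1) it equals $M_i^\pm$. This proves (1). Statement (2) follows from (5.1) for $\mu=-\alpha_i$ and from (4.1).

If $\epsilon=\eta$, then $\varphi'$ matches the highest, respectively lowest, weight vectors. So $(\alpha_i-\alpha_j,L)=0$. As $\alpha_i-\alpha_j\in L$, we get $(\alpha_i-\alpha_j,\alpha_i-\alpha_j)=0$, which forces $i=j$. ∎

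### 5.2. Nondegenerate comodule algebras

**Theorem 5.2.** *Let $D$ be a $U$-comodule algebra with $\mathcal F_0D=\mathcal H$. Its star product is nondegenerate if and only if $\iota(D)=D_{\mathbf c}$ for a Satake datum $(J,\tau)$ compatible with $\mathcal H$ and some $\mathbf c\in(\mathbb K^\times)^J$.*

*Proof.* One direction is Theorem 4.3. For the other, assume nondegeneracy and regard $D$ as a subalgebra of $\mathcal W$ by Lemma 3.4. By (3.4), both $\psi^\pm$ are injective on $D$.

*Step 1: the torus.* Suppose that an element of $D$ has a nonzero component in $N^-_\beta K_\mu N^+_\gamma$. By Lemma 3.5, $K_\mu$ then occurs in an element of $D$, and hence in an element of $D_0=\mathcal H$. Therefore
$$D\subseteq N^-\,\mathbb K[L]\,N^+.\tag{5.2}$$

*Step 2: weight one.* By (5.2), $\psi^\pm(D_1)$ is a subobject of $\bigoplus_iM_i^\pm$. By Lemma 5.1 it equals $\bigoplus_{i\in J^\pm}M_i^\pm$ for some $J^\pm\subseteq I\setminus X$. We have $\operatorname{pr}_0(M_j^+M_i^-)=0$ for $i\ne j$. Hence (3.4) and nondegeneracy give $J^+=J^-=:J$. The isomorphism $\varphi=\psi^+\circ(\psi^-|_{D_1})^{-1}$ maps $M_i^-$ onto $M^+_{\tau(i)}$, for a permutation $\tau$ of $J$.

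Thus $V_i^-\cong V^+_{\tau(i)}$ for $i\in J$. This simple module has both a highest and a lowest weight vector, so it is finite dimensional. Now (F1) gives (S1), and $\varphi'(F_iK_i)=-c_iT_w(E_{\tau(i)})$ for some $c_i\ne0$. Hence $b_i=f_i+\varphi(f_i)$ lies in $D$. Since $\alpha_{\tau(i)}-\alpha_i\in L$ and $\varphi'$ is $\mathbb K[L]$-linear, (S3) holds.

*Step 3: the involution.* Extend $\tau$ to $X_J$ by $\alpha_{\tau(k)}=-w(\alpha_k)$. Then $\beta_k:=w(\alpha_{\tau(k)})=-\alpha_k$, so (S3) holds for all indices in $J\cup X_J$. For any two such indices,
$$0=(\beta_i-\alpha_i,\beta_j+\alpha_j)=\big[(\beta_i,\beta_j)-(\alpha_i,\alpha_j)\big]+\big[(\beta_i,\alpha_j)-(\alpha_i,\beta_j)\big].$$
The first bracket is symmetric in $i,j$ and the second is antisymmetric, so both vanish. Hence $\tau$ preserves the form and $w\tau$ is self-adjoint. In particular $\tau$ is a diagram automorphism preserving $X_J$, so it commutes with $w$. We obtain
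$$(\alpha_{\tau^2(i)},\alpha_i)=\big((w\tau)^2\alpha_i,\alpha_i\big)=(\beta_i,\beta_i)>0.$$
This forces $\tau^2(i)=i$ and proves (S2). Thus $D_{\mathbf c}$ is defined, and $D_{\mathbf c}\subseteq D$.

*Step 4: generation.* Let $j\notin J\cup X$. We claim that $\partial_j^-(D)=0$. This holds on $D_1$ by Step 2. Suppose that $v\in D_n$ and $\partial_j^-v\ne0$. As $\psi^+$ is injective on $D$, the element $\partial_j^-v\in D_{n-1}$ has a nonzero component in $\mathcal W^{0,n-1}$. By Lemma 3.5(2) there is a word $d^+$, with $n-1$ letters outside $X$, such that $d^+\partial_j^-v\ne0$. But $d^+v\in D_1$ and $d^+\partial_j^-v=\partial_j^-d^+v$. This contradiction proves the claim.

By the claim and Lemma 3.5(2), only letters $f_i$ with $i\in J\cup X$ occur in elements of $D$. With (5.2) this gives $\psi^-(D)\subseteq\mathcal A_J^-=\psi^-(D_{\mathbf c})$. As $\psi^-$ is injective on $D$, we conclude that $D=D_{\mathbf c}$. ∎

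### 5.3. Nondegenerate coideal subalgebras

The definition of a QSP-subalgebra imposes two further conditions, see [Kol14], [RV20].

**(G1)** No $\tau$-fixed $i\in J$ lies in a connected component of type $A_2$ of $X\cup\{i\}$.

**(G2)** $c_i=c_{\tau(i)}$ whenever $(\alpha_i,\beta_i)=0$.

Condition (G1) says that $(X_J,\tau)$ is a generalized Satake diagram on $J\cup X_J$ in the sense of [RV20].

**Corollary 5.3.** *Let $B\subset U$ be a right coideal subalgebra with $B\cap\mathcal L_X=\mathcal H$. Its star product is nondegenerate if and only if $B$ is generated by $\mathcal H$ and elements*
$$F_i-c_iT_w(E_{\tau(i)})K_i^{-1}+s_iK_i^{-1},\qquad i\in J,$$
*where $(J,\tau)$ is a Satake datum compatible with $\mathcal H$, $c_i\in\mathbb K^\times$, $s_i\in\mathbb K$, and (G1), (G2) hold.*

*Proof.* By Lemma 3.4, $\pi$ is injective on $B$. If $B$ has the stated generators, then $\pi(B)=D_{\mathbf c}$ and Theorem 4.3 applies.

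Conversely, nondegeneracy gives $\pi(B)=D_{\mathbf c}$ by Theorem 5.2. Then $\chi=\varepsilon\circ\pi^{-1}$ is a character of $D_{\mathbf c}$ which extends $\varepsilon|_{\mathcal H}$, and $\pi^{-1}=(\chi\otimes\operatorname{id})\delta$. By (4.3), $\pi^{-1}(b_i)=b_i+s_iK_i^{-1}$ with $s_i=\chi(b_i)$. It remains to deduce (G1) and (G2) from the existence of $\chi$.

Suppose that $j=\tau(i)\ne i$ and $(\alpha_i,\beta_i)=0$. Write $\beta_i=\alpha_j+\nu$, where $\nu\in Q^+$ is supported on $X_J$. Then $(\alpha_i,\alpha_j)=(\alpha_i,\nu)=0$, and (S3) gives $(\beta_i,\nu)=0$. As $\beta_i$ and $\alpha_j=\beta_i-\nu$ have the same length, $(\nu,\nu)=0$ and hence $\nu=0$. So $b_i=F_i-c_iE_jK_i^{-1}$ and $b_j=F_j-c_jE_iK_j^{-1}$. In $\mathcal W$ we get
$$(q_i-q_i^{-1})(b_ib_j-b_jb_i)=c_jK_iK_j^{-1}-c_iK_jK_i^{-1}.$$
Applying $\chi$ gives (G2).

Suppose that $\tau(i)=i$ and that $\{i,j\}$ is a component of type $A_2$ of $X\cup\{i\}$. Consider
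$$Y=b_i^2F_j-(q_i+q_i^{-1})b_iF_jb_i+F_jb_i^2\in D_{\mathbf c}.$$
By (3.5) and the Serre relation, $\psi^-(\operatorname{pr}_2Y)=0$. Hence $Y=\operatorname{pr}_0Y\in\mathcal H$. As $\chi(F_j)=0$, we obtain
$$0=\chi(Y)=-(q_i+q_i^{-1})\,\varepsilon\big(\operatorname{pr}_0(b_iF_jb_i)\big).$$
Now $T_w(E_i)$ is a nonzero multiple of $x=E_jE_i-q_i^{-1}E_iE_j$, and $xF_j-F_jx=-E_iK_j^{-1}$. By (3.4), $\varepsilon(\operatorname{pr}_0(b_iF_jb_i))$ is thus a nonzero multiple of $\varepsilon(\operatorname{pr}_0(K_j^{-1}e_if_i))=1$. This contradiction proves (G1). ∎

The generators in Corollary 5.3 arise from the standard QSP-subalgebra for $(X_J,\tau,\mathbf c)$ by twisting with the character $\chi\circ\pi$. This is how nonstandard QSP-subalgebras are defined in [KY26, Section 2.3], so Theorem C follows.

## 6. Two counterexamples

In this section we prove Theorem D.

### 6.1. A coideal subalgebra without short star products

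Let $\mathfrak g=\mathfrak{sl}_8$ and $\ell_i=1$ for all $i$, so that $\mathcal F$ is the filtration by word length in the $E_i,F_i$. Put $\gamma_k=\alpha_1+\dots+\alpha_k$ and
$$L=\{\mu\in Q\mid(\mu,\alpha_7+\gamma_4)=0\},\qquad\nu=\alpha_7-\gamma_4\in L.$$
Here $\ell(\nu)\neq 0$. Define $y_0=1$, $y_1=f_1$ and
$$y_k=y_{k-1}f_k-qf_ky_{k-1}\quad(2\le k\le4),\qquad z=e_7e_6-qe_6e_7,\qquad u=y_4+e_7K_\nu.$$
Let $B$ be generated by $\mathbb K[L]$ and $y_1,y_2,y_3,e_6,z,u$.

**Proposition 6.1.** *The algebra $B$ is a right coideal subalgebra with $B\cap\mathbb K\Gamma=\mathbb K[L]$. No splitting of the filtration $B\cap\mathcal F_nU$ gives a short star product.*

*Proof.* From (2.1) and induction on $k$ we get
$$\Delta(y_k)\in y_k\otimes K_{-\gamma_k}+\sum_{0\le j<k}y_j\otimes U,\qquad\Delta(z)\in(\mathbb Kz+\mathbb Ke_6+\mathbb K)\otimes U.\tag{6.1}$$
Also $\Delta(e_7K_\nu)=e_7K_\nu\otimes K_{-\gamma_4}+K_\nu\otimes e_7K_\nu$. Hence $B$ is a right coideal.

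The Serre relations give $y_jy_k=q^{-1}y_ky_j$ for $1\le j<k$, as well as $ze_6=q^{-1}e_6z$ and $e_7z=q^{-1}ze_7$. The $y_k$ commute with $e_6$ and $e_7$. It follows that
$$y_ju=q^{-1}uy_j\quad(1\le j\le3),\qquad uz=zu,\qquad ue_6-e_6u=q^{-1}zK_\nu.\tag{6.2}$$
Under conjugation by $\mathbb K[L]$, the elements $y_j,e_6,z,u$ have weights $-\gamma_j,\ \alpha_6,\ \alpha_6+\alpha_7,\ \alpha_7$, taken modulo $\alpha_7+\gamma_4$. Therefore $B$ is spanned by the monomials $y_1^{a_1}y_2^{a_2}y_3^{a_3}e_6^{a_4}z^{a_5}u^{a_6}K_\mu$ with $\mu\in L$.

The vectors $\gamma_1,\gamma_2,\gamma_3,\alpha_6,\alpha_7$ are linearly independent modulo $\alpha_7+\gamma_4$. So the weight spaces of $B$ for the weights $0$, $\alpha_6$, $\alpha_7$ are $\mathbb K[L]$, $e_6\mathbb K[L]$, $u\mathbb K[L]$, respectively. In particular $B\cap\mathbb K\Gamma=\mathbb K[L]$.

Suppose that $B=\bigoplus_nA_n$ is a splitting which satisfies (1.1). Each $A_n$ is a bimodule over $A_0=\mathbb K[L]$, so the projections onto the $A_n$ preserve these weight spaces. Every nonzero element of $e_6\mathbb K[L]$ has filtration degree $1$, and every nonzero element of $u\mathbb K[L]$ has filtration degree $4$. Hence $e_6\in A_1$ and $u\in A_4$. Then $ue_6-e_6u\in A_3\oplus A_4\oplus A_5$. By (6.2) this element is nonzero and lies in $A_0\oplus A_1\oplus A_2$, a contradiction. ∎

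### 6.2. A nondegenerate coideal subalgebra which is not a quantum symmetric pair

**Proposition 6.2.** *Let $\mathfrak g=\mathfrak{sl}_3$ and $X=\{1\}$. There is a right coideal subalgebra $B\not\subseteq\mathcal L_X$ with $B\cap\Gamma=\{1\}$ whose star product for $\ell_X$ is nondegenerate, and which contains no QSP-subalgebra of a subdiagram containing the node $2$.*

*Proof.* We work in the subalgebra $N^-N^+$ of the Heisenberg double for the empty subset of $I$. There $e_if_j=q_{ij}f_je_i+\delta_{ij}$ for all $i,j$. Let $R$ be generated by $e_1,f_1$. It is a $q$-Weyl algebra and hence a domain. Put
$$y=f_1f_2-qf_2f_1,\qquad z=e_2e_1-qe_1e_2,\qquad u=y+z.$$
The defining relations give $e_1u=que_1$ and $f_1u=q^{-1}uf_1$. By the coproduct formulas as in (6.1), $D=\sum_nu^nR$ is a comodule subalgebra.

For $r_k\in R$, the component of $\sum_{k\le n}u^kr_k$ with $n$ letters $f_2$ is $y^nr_n$. This is nonzero if $r_n\ne0$. Hence
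$$D=\bigoplus_nu^nR,\qquad D\cap(\mathbb Kf_2+\mathbb Ke_2)=0.\tag{6.3}$$
So $D$ has a character with $\chi(u)=0$, $\chi(f_1)=1$ and $\chi(e_1)=(1-q^2)^{-1}$. The only simple subcomodule of $N^-N^+$ is $\mathbb K1$. Hence $(\chi\otimes\operatorname{id})\delta$ maps $D$ isomorphically onto a right coideal subalgebra $B\subset U$ with $B\cap\Gamma=\{1\}$.

Weights for $\ell_X$ count the letters $e_2$ and $f_2$. The leading terms above show that $\mathcal F_nD=\bigoplus_{k\le n}u^kR$. Thus $D_n=h_nR=Rh_n$ with $h_n=\operatorname{pr}_n(u^n)$. As $R$ is a domain, nondegeneracy amounts to $\operatorname{pr}_0(h_n^2)\ne0$ for all $n$.

The coefficient of $1$ in $h_n^2$ is $\kappa(z^ny^n)$. From $\partial_1(y)=0$, $\partial_2(y)=(q^{-1}-q)f_1$ and $yf_1=qf_1y$ we get
$$(\partial_2\partial_1-q\,\partial_1\partial_2)(y^n)=(q^{2n}-1)\,y^{n-1}.$$
By (4.2), $\kappa(z^ny^n)=\prod_{k=1}^n(q^{2k}-1)\ne0$.

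Finally, consider a standard or nonstandard QSP-subalgebra of a subdiagram containing the node $2$. Its generator at this node has weight $\alpha_2$ for the degree function $\operatorname{id}_Q$. By (6.3), this weight space of $B\cong D$ is zero. ∎

*Remark 6.3.* In this example $\operatorname{pr}_0(u^2)$ does not commute with $e_1$, so it is not a unit of $R$, and the pairing has no dual bases. We do not know whether the hypothesis on $B\cap\mathcal L_X$ in Theorem C can be weakened if dual bases are required.

## References

[BW18] H. Bao and W. Wang, *Canonical bases arising from quantum symmetric pairs*, Invent. Math. **213** (2018), 1099–1177.

[BPR17] C. Beem, W. Peelaers and L. Rastelli, *Deformation quantization and superconformal symmetry in three dimensions*, Comm. Math. Phys. **354** (2017), 345–392.

[ES20] P. Etingof and D. Stryker, *Short star-products for filtered quantizations, I*, SIGMA **16** (2020), 014.

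[Kly23] D. Klyuev, *Unitarizability of Harish-Chandra bimodules over generalized Weyl and $q$-Weyl algebras*, arXiv:2307.06514.

[Kol14] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. **267** (2014), 395–469.

[KY20] S. Kolb and M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. **365** (2020), 107042.

[KY21] S. Kolb and M. Yakimov, *Defining relations of quantum symmetric pair coideal subalgebras*, Forum Math. Sigma **9** (2021), e67.

[KY26] S. Kolb and M. Yakimov, *Short star products for quantum symmetric pairs and applications*, arXiv:2603.06132.

[Let99] G. Letzter, *Symmetric pairs for quantized enveloping algebras*, J. Algebra **220** (1999), 729–767.

[Let02] G. Letzter, *Coideal subalgebras and quantum symmetric pairs*, New Directions in Hopf Algebras, MSRI Publ. **43** (2002), 117–166.

[Lus94] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, Boston, 1994.

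[RV20] V. Regelskis and B. Vlaar, *Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams*, Bull. Lond. Math. Soc. **52** (2020), 693–715.
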